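\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\perf}{{\rm perf}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{$F$-crystals with constant Newton polygon\\ and a question of Katz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $F$-crystal with constant Newton polygon on a smooth variety is
isogenous to one with a slope filtration by locally free subcrystals.
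Katz proved this for curves and asked about higher dimension. We prove
it in all dimensions and all weights, with a canonical isogeny bounded in
terms of the polygon. For Frobenius modules the base may be any normal
domain which lifts together with its Frobenius. If the polygon is not
constant, Katz's isogeny theorem fails already on the affine plane.
\end{abstract}

\noindent Mathematics Subject Classification: 14F30, 14L05.

\section*{Introduction}

All varieties in this paper have characteristic $p$, and all
$F$-crystals are locally free of finite rank. We allow arbitrary Hodge
slopes; Dieudonn\'e crystals of $p$-divisible groups are those of
weight one. An $F$-crystal is called \emph{divisible by $\lambda$} if
$F^n$ is divisible by $p^{\fl{n\lambda}}$ for every $n$.

\smallskip

Over a one-dimensional base Katz proved two theorems. An $F$-crystal
whose Newton slopes are everywhere at least $\lambda$ is isogenous to
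one divisible by $\lambda$, see \cite[2.6.1]{K}. An $F$-crystal with
constant Newton polygon is isogenous to one with a slope filtration,
see \cite[2.6.3]{K}. In higher dimension Wan obtained such a
filtration after shrinking the base. He records Katz's question
whether, for constant Newton polygon, the shrinking can be avoided, see
\cite[Section 7]{W}. In weight one this was settled by Zink \cite{Z}
over a regular base and by Oort and Zink \cite{OZ} over a normal base;
for a logarithmic version see \cite{I}. The proof in \cite{OZ} uses the
projective scheme of finite subgroups of a $p$-divisible group, a tool
special to weight one.

\smallskip

We determine what becomes of both theorems of Katz in higher dimension.
\begin{itemize}
\item {\it Let $M$ be an $F$-crystal with constant Newton polygon $\nu$
on a smooth variety. There is a canonical completely slope divisible
$F$-crystal $N$ with $p^{c}M\subset N\subset M$, where $c$ is explicit
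and depends only on $\nu$}; see Theorem \ref{crystals}.
\item {\it On the affine plane there is an $F$-crystal of rank $4$, with
all Newton slopes at least $7/3$, which is not isogenous to an
$F$-crystal divisible by $7/3$}; see Example \ref{counter}.
\end{itemize}
The first statement is deduced from Theorem \ref{main}, which needs no
connection, and in which the base may be singular and non-noetherian.
In Section 3 we derive constancy results with bounded denominators, and
an extension theorem across subsets of codimension two.

\smallskip

After inverting $p$, slope filtrations are known. For convergent
$F$-isocrystals on a smooth variety see Kedlaya \cite[4.2]{Ke} and
Tsuzuki \cite[2.6]{T}; over perfect bases see Hamacher and Kim
\cite{HK} and Fargues and Scholze \cite{FS}. On a smooth variety one
could also start from these results to produce some isogeny of
uncontrolled degree. What we add is the canonical lattice, the uniform
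bound, the case of normal rings, and the counterexample.

\smallskip

We fall short of the larger goal behind these questions. For abelian
varieties the loci along which the isocrystal is constant are
algebraic: they are the isogeny leaves of \cite{O}. We could not decide
whether this holds for every smooth proper family, and we make no claim
about it.

\section{Completely slope divisible $\sigma$-modules}

We fix a power $q$ of $p$. A \emph{base} is a $p$-adically complete ring
$A$ without $p$-torsion, such that $R=A/pA$ is reduced, together with an
endomorphism $\sigma$ lifting $x\mapsto x^q$. If $R$ is perfect, then
$A=W(R)$ and $\sigma$ is unique. In general, the $p$-adic completion of
$\varinjlim_\sigma A$ is $B=W(R^{\perf})$, and this gives an embedding
$A\subset B$.

Let $A\to A'$ be a morphism of bases such that $R\to R'$ is injective.
For every finite projective $A$-module $N$ we have
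\begin{equation}\label{sat}
N[1/p]\cap (N\otimes_A A')=N.
\end{equation}
Hence divisibility of a map by a power of $p$ can be tested over $A'$.
We use this constantly.

A \emph{$\sigma$-module} is a finite projective $A$-module $M$ with a
$\sigma$-linear map $F:M\to M$ whose linearization becomes bijective on
inverting $p$. An \emph{isogeny} is a morphism which becomes bijective
on inverting $p$. A \emph{lattice} in a finite projective
$A[1/p]$-module $E$ is a finite projective $A$-submodule $N$ with
$N[1/p]=E$. For a submodule $H$ we write $F^n(H)$ for the submodule
spanned by the image of $H$.

The Newton polygon of $M$ at $x\in\Spec R$ is that of
$M\otimes W(\overline{k(x)})$. Slopes are normalized so that
$F^se=p^re$ has slope $r/s$. Throughout, $\nu$ is a polygon with slopes
$0\le\lambda_1<\dots<\lambda_m$ of multiplicities $h_1,\dots,h_m$, and
$h=\sum h_i$. We fix $s>0$ such that all $r_i=s\lambda_i$ are integers,
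and we put
$$\Phi_i=p^{-r_i}F^s,\qquad \Lambda=W(\FF_{q^s}),\qquad
c(\nu)=\sum_{i=1}^m\fl{(h_i+\dots+h_m-1)\lambda_i}.$$

\begin{definition}\label{csd}
A $\sigma$-module $N$ is \emph{completely slope divisible}, with polygon
$\nu$, if it has a filtration $0=N_0\subset N_1\subset\dots\subset N_m=N$
by $F$-stable direct summands such that for each $i$:
\begin{itemize}
\item $N/N_{i-1}$ is divisible by $\lambda_i$;
\item $N_i/N_{i-1}$ has rank $h_i$ and has the single slope $\lambda_i$
at every point.
\end{itemize}
For an $F$-crystal we require the $N_i$ to be subcrystals which are
locally direct summands.
\end{definition}

This combines \cite[1.2]{OZ} with the divisibility condition of Katz.
A finite projective module with a $\sigma^s$-linear endomorphism is
called a \emph{unit module} if the linearization is bijective. The pair
$(N_i/N_{i-1},\Phi_i)$ is a unit module, since the determinant of
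$\Phi_i$ is a unit at every point.

The next three lemmas are standard, compare \cite{K} and
\cite[Section 1]{OZ}. We include proofs because our rings need not be
noetherian.

\begin{lemma}\label{split}
If $R$ is perfect, the filtration in Definition \ref{csd} has a unique
splitting compatible with $F$.
\end{lemma}

\begin{proof}
The operator $\Phi_1$ is bijective on $N_1$ and divisible by $p$ on
$N/N_1$. Choose a linear retraction $\rho_0:N\to N_1$ and put
$\rho_n=\Phi_1^{-n}\rho_0\Phi_1^n$. The map $\rho_1-\rho_0$ factors
through $N/N_1$, so
$\rho_{n+1}-\rho_n=\Phi_1^{-n}(\rho_1-\rho_0)\Phi_1^n$ is divisible by
$p^n$. The limit is a retraction commuting with $\Phi_1$. Its kernel
consists of the $x$ with $\Phi_1^nx\to0$. It is therefore $F$-stable,
and it is the only $F$-stable complement of $N_1$. We conclude by
induction on $m$.
\end{proof}

\begin{lemma}\label{unit}
Base change from $A$ to $B=W(R^{\perf})$ is an equivalence between the
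categories of unit modules.
\end{lemma}

\begin{proof}
It suffices to prove this modulo each $p^n$. The ring $B/p^n$ is the
inductive limit of copies of $A/p^n$ along $\sigma^s$. By finite
presentation, the category over $B/p^n$ is the inductive limit of the
categories over $A/p^n$. The transition functor $(\sigma^s)^*$ is
isomorphic to the identity, by means of the linearized endomorphism.
\end{proof}

\begin{lemma}\label{inv}
Let $R$ be a strictly henselian local domain. Let $N$ be a finite free
$A$-module with a $\sigma^s$-linear endomorphism $\Phi$, and let $d$ be
the multiplicity of the slope $0$ of $\Phi$ at the closed point. Then
$N$ has a basis containing $d$ elements fixed by $\Phi$. If $N$ is a
unit module, then $N=N^{\Phi}\otimes_\Lambda A$.
\end{lemma}

\begin{proof}
For $b\in N/pN$ the equation $\Phi x-x=b$ defines an \'etale
$R$-scheme, because its Jacobian matrix is $-1$. Over the algebraic
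closure of the residue field the equation is always solvable, and for
$b=0$ its solutions span a space of dimension $d$. All these solutions
lift to $R$. Thus $\Phi-1$ is surjective on $N/pN$, and $N/pN$ has a
basis containing $d$ invariant elements. By successive approximation
these lift to invariant elements of $N$. The last assertion follows,
since the ring of $\sigma^s$-invariants of $A$ is $\Lambda$.
\end{proof}

We now construct the canonical lattice over a field, which need not be
perfect. The first step of the construction, and the estimate used in
it, are due to Katz \cite[1.4.3, 2.6.1]{K}.

\begin{proposition}\label{field}
Assume that $R$ is a field, and let $M$ be a $\sigma$-module with Newton
polygon $\nu$. There is a canonical completely slope divisible lattice
$L(M)$ with
$$p^{c(\nu)}M\subset L(M)\subset M.$$
\end{proposition}

\begin{proof}
Let $C$ be an algebraic closure of $R$. The map $A\to W(C)$ is
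faithfully flat. Put $\lambda=\lambda_1$ and $c_1=\fl{(h-1)\lambda}$. We
first show that
\begin{equation}\label{est}
F^n(M)\subset p^{\fl{n\lambda}-c_1}M\qquad\text{for all }n\ge0.
\end{equation}
Extend scalars to $W(C)[\pi]$, where $\pi^s=p$ and $\sigma\pi=\pi$. The
operator $\Psi=\pi^{-r_1}F$ has non-negative slopes. So it preserves
some lattice, and $M^+=\sum_n\Psi^nM$ is a lattice. Consider the images
of the modules $\sum_{n<j}\Psi^nM$ in the $h$-dimensional space
$M^+/\pi M^+$. If two consecutive images agree, that image is
$\Psi$-stable and contains the image of $M$, so it is the whole space.
Nakayama's lemma now gives
$$M^+=\sum_{n<h}\Psi^nM\subset\pi^{-(h-1)r_1}M.$$
The matrix entries of $F^n$ thus have valuation at least
$(n-h+1)\lambda$. Their valuations are integers, and \eqref{est}
follows.

Define
\begin{equation}\label{constr}
M'=p^{c_1}\sum_{n\ge0}p^{-\fl{n\lambda}}F^n(M),\qquad
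M'_1=\bigcap_{n\ge0}p^{-nr_1}F^{ns}(M').
\end{equation}
By \eqref{est} we have $p^{c_1}M\subset M'\subset M$. The inequality
$\fl{(n+j)\lambda}\ge\fl{n\lambda}+\fl{j\lambda}$ shows that $M'$ is
divisible by $\lambda$.

By Fitting's lemma, $M'\otimes W(C)$ is the direct sum of its part of
slope $\lambda$, on which $\Phi_1$ is bijective, and a part on which
$\Phi_1$ is topologically nilpotent. The span of the image of $\Phi_1^n$
in $M'/p^jM'$ is compatible with the base change $A\to W(C)$. For large
$n$ it is therefore independent of $n$, and it is a free direct summand
of rank $h_1$. The projective limit of these summands is $M'_1$. Hence
$M'_1$ is a direct summand of $M'$ whose base change is the part of
slope $\lambda$. In particular it is $F$-stable.

We define $L(M)$, by induction on $m$, as the inverse image in $M'$ of
$L(M'/M'_1)$. Both $M'$ and $L(M'/M'_1)$ are divisible by $\lambda$, so
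$L(M)$ is too. The remaining assertions follow from the induction
hypothesis.
\end{proof}

\section{The main result: bounded isogenies}

Suppose that $R$ is a domain with field of fractions $K$. The $p$-adic
completion $O$ of the local ring $A_{(p)}$ is a base with residue field
$K$. We put $\tilde O=W(K^{\perf})$. The rings $A$, $B$ and $O$ are all
contained in $\tilde O$.

\begin{theorem}\label{main}
Let $A$ be a base such that $R$ is a normal domain. Let $M$ be a
$\sigma$-module over $A$ with constant Newton polygon $\nu$. Then
$$N=M\cap L(M\otimes_AO)$$
is a finite projective $A$-module. It is completely slope divisible, and
$$p^{c(\nu)}M\subset N\subset M.$$
\end{theorem}

\begin{theorem}\label{crystals}
Let $S$ be a smooth scheme over a perfect field, and let $M$ be an
$F$-crystal on $S$, relative to the $q$-th power Frobenius, with
constant Newton polygon $\nu$. There is a canonical completely slope
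divisible $F$-crystal $N$ on $S$ with
$p^{c(\nu)}M\subset N\subset M$.
\end{theorem}

In particular the question of Katz has an affirmative answer. The
difficulty in Theorem \ref{main} is the projectivity of $N$. We extend
the generic lattice first over valuation rings, then over $R^{\perf}$,
and finally we descend it to $A$. The first step is modelled on
\cite[2.3]{OZ}.

\begin{lemma}\label{val}
Let $V$ be a valuation ring with algebraically closed field of fractions
$C$ of characteristic $p$. Let $M$ be a $\sigma$-module over $W(V)$ with
constant Newton polygon $\nu$, and let $L\subset M\otimes W(C)$ be a
completely slope divisible lattice. Put
$$T_i=\{x\in L\mid \Phi_ix=x\},\qquad T=T_1\oplus\dots\oplus T_m.$$
Then $T\subset M$, and $T\otimes_\Lambda W(V)$ is a lattice in $M[1/p]$
whose base change to $W(C)$ is $L$.
\end{lemma}

\begin{proof}
We first extend $L$ to a lattice $P\subset M$. Write
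$M_C=M\otimes W(C)$. Using the chain $L+p^jM_C$ we reduce to the case
$pM_C\subset L$. Then $L/pM_C$ meets $M/pM$ in a direct summand, since a
finitely generated torsion-free $V$-module is free. Lifting an adapted
basis, we see that the inverse image of this summand in $M$ is a free
lattice extending $L$.

By \eqref{sat} the lattice $P$ is $F$-stable and divisible by
$\lambda_1$. The ring $V$ is strictly henselian, and $\lambda_1$ has
multiplicity $h_1$ at the closed point. By Lemma \ref{inv} there are
$h_1$ elements of $P$, fixed by $\Phi_1$, which span a direct summand
$P_1$ of rank $h_1$. The multiplicity at the generic point is also
$h_1$, so $P_1\otimes W(C)$ is the first step $L_1$ of the filtration of
$L$. Hence $P_1$ is $F$-stable.

We repeat the argument with $P/P_1$. It follows that $P$ is completely
slope divisible. By Lemmas \ref{split} and \ref{inv} it has a basis
consisting, for each $i$, of $h_i$ elements fixed by $\Phi_i$. This is
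also a basis of $L$, so these $h_i$ elements form a $\Lambda$-basis of
$T_i$. Thus $P=T\otimes_\Lambda W(V)$.
\end{proof}

\begin{proposition}\label{perfect}
Let $R$ be a perfect normal domain with field of fractions $K$. Let $M$
be a $\sigma$-module over $W(R)$ with constant Newton polygon. Every
completely slope divisible lattice $L\subset M\otimes W(K)$ is the base
change of a completely slope divisible lattice $P\subset M$.
\end{proposition}

\begin{proof}
Let $C$ be an algebraic closure of $K$, let $G=\Gal(C/K)$, and let $R^+$
be the integral closure of $R$ in $C$. Form $T=\bigoplus T_i$ from
$L\otimes W(C)$ as in Lemma \ref{val}, and choose $e$ with
$p^eM\subset L$. For every valuation ring $V$ of $C$ containing $R^+$,
that lemma and \eqref{sat} give
$$T\subset M\otimes W(V),\qquad p^eM\subset T\otimes_\Lambda W(V).$$
The intersection of these $V$ is $R^+$, so the intersection of the rings
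$W(V)$ is $W(R^+)$. Therefore
\begin{equation}\label{sandwich}
p^eM\otimes W(R^+)\subset T\otimes_\Lambda W(R^+)\subset M\otimes W(R^+).
\end{equation}

Let $\mathfrak p$ be a prime of $R^+$. By \eqref{sandwich} the
specialization map $T\to M\otimes W(k(\mathfrak p))$ is injective. So
the inertia group of $\mathfrak p$ in $G$ acts trivially on $T$.

For $n\ge1$ let $K_n/K$ be the finite Galois extension cut out by the
action of $G$ on $T/p^nT$ and on $\FF_{q^s}$. Let $G_n$ be its Galois
group and $R_n$ the integral closure of $R$ in $K_n$. Then $G_n$ acts on
$R_n$ with trivial inertia groups, and its ring of invariants is $R$
because $R$ is normal. Hence $R\to R_n$ is a finite \'etale
$G_n$-torsor, see \cite[Theorem 1.3]{CHR}. So is $W_n(R)\to W_n(R_n)$.

By Galois descent, the $G_n$-invariants of $T_i\otimes_\Lambda W_n(R_n)$
form a finite projective $W_n(R)$-module, and these modules are
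compatible as $n$ varies. Their limit
$$P^{(i)}=(T_i\otimes_\Lambda W(R^+))^G$$
is finite projective over $W(R)$, and its base change to $W(R^+)$ is
$T_i\otimes_\Lambda W(R^+)$. The operator $\Phi_i$ is bijective on
$P^{(i)}$.

Put $P=\bigoplus P^{(i)}$. Taking invariants in \eqref{sandwich} gives
$p^eM\subset P\subset M$. We have $P\otimes W(K)=L$, since this holds
over $W(C)$. The conditions of stability and divisibility in Definition
\ref{csd} now pass from $L$ to $P$ by \eqref{sat}.
\end{proof}

If $R$ is singular, the map $A\to B$ need not be flat. The following
lemma replaces flat descent.

\begin{lemma}\label{cap}
Let $R$ be a normal domain. Then
$$O[1/p]\cap B[1/p]=A[1/p]\quad\text{in }\tilde O[1/p],$$
$$(O[1/p]/O)\cap(B[1/p]/B)=A[1/p]/A\quad\text{in }\tilde O[1/p]/\tilde O.$$
\end{lemma}

\begin{proof}
Both statements follow from the equality $O/p^n\cap B/p^n=A/p^n$ in
$\tilde O/p^n$. For $n=1$ this says $K\cap R^{\perf}=R$, which holds by
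normality. In general we subtract an element of $A$, divide by $p$, and
use induction.
\end{proof}

\begin{proposition}\label{descent}
Let $R$ be a normal domain. Let $E$ be a finite projective
$A[1/p]$-module with a $\sigma$-linear map $F$ whose linearization is
bijective. Let $P\subset E\otimes_AB$ and $L\subset E\otimes_AO$ be
completely slope divisible lattices which agree over $\tilde O$. Then
both are obtained by base change from a completely slope divisible
lattice $N\subset E$.
\end{proposition}

\begin{proof}
We use induction on the number of slopes, the case $E=0$ being trivial.
The filtrations of $P$ and $L$ agree over $\tilde O$, as they are
determined by the slopes.

By Lemma \ref{unit} there is a unit module $N_1$ over $A$ with
$N_1\otimes B=(P_1,\Phi_1)$. The same lemma, applied to $O$, identifies
$N_1\otimes O$ with $L_1$. The inclusions of $P_1$ and $L_1$ are
elements of $\Hom_A(N_1,E)\otimes B$ and $\Hom_A(N_1,E)\otimes O$ which
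agree over $\tilde O$. By Lemma \ref{cap} they come from a map
$$\iota:N_1[1/p]\longrightarrow E,$$
and $\iota$ commutes with $\Phi_1$.

We claim that $\iota$ has a linear retraction. Over $B[1/p]$ it has one,
say $\rho$. The union of the subrings $A_j=\sigma^{-js}(A)$ is dense in
$B$. For large $j$ we can therefore approximate $\rho$ by a map $\rho'$
defined over $A_j[1/p]$ such that
$$\rho'\iota\in 1+p\End(N_1)\otimes B.$$
By \eqref{sat} this element lies in $1+p\End(N_1)\otimes A_j$. It is
invertible, because $A_j$ is $p$-adically complete. Under the
isomorphism $\sigma^{js}:A_j\to A$ this means that
$(\sigma^{js})^*\iota$ has a retraction. But $\Phi_1^j$ identifies
$(\sigma^{js})^*\iota$ with $\iota$, and the claim follows.

The cokernel $E'$ of $\iota$ is thus finite projective. The image of
$\iota$ is $F$-stable, as can be checked over $B$. By induction there is
a completely slope divisible lattice $N'\subset E'$ giving $P/P_1$ and
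$L/L_1$. Since $N'$ is projective, its inclusion in $E'$ lifts to a
linear map $\tau:N'\to E$. We can then write
$$P=P_1\oplus(\tau+\beta)(N'\otimes B),\qquad
L=L_1\oplus(\tau+\gamma)(N'\otimes O),$$
with $\beta\in H\otimes B[1/p]$ and $\gamma\in H\otimes O[1/p]$, where
$H=\Hom_A(N',N_1)$. Since $P$ and $L$ agree over $\tilde O$, we have
$\beta-\gamma\in H\otimes\tilde O$. By Lemma \ref{cap} there is
$\alpha\in H[1/p]$ with $\beta-\alpha\in H\otimes B$ and
$\gamma-\alpha\in H\otimes O$. The lattice
$$N=N_1\oplus(\tau+\alpha)(N')$$
gives $P$ and $L$ by base change. We filter it by $N_1$ and by the
inverse images of the filtration of $N'$. By \eqref{sat} it is
completely slope divisible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $L=L(M\otimes O)$. The ring $R^{\perf}$ is a normal domain. By
Proposition \ref{perfect} the lattice $L\otimes\tilde O$ extends to a
completely slope divisible lattice over $B$. By Proposition
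\ref{descent} there is then a completely slope divisible lattice
$N\subset M[1/p]$ with $N\otimes O=L$. By \eqref{sat} we have
$N=M[1/p]\cap L=M\cap L$. The bound comes from Proposition \ref{field}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crystals}]
Cover $S$ by connected affine open sets $\Spec R$ with \'etale
coordinates. Choose a smooth $p$-adic lift $A$ of $R$ and a lift
$\sigma$ of the $q$-th power Frobenius. On $\Spec R$ an $F$-crystal is a
$\sigma$-module with an integrable, topologically quasi-nilpotent
connection for which $F$ is horizontal, see \cite[Section 2]{K}. The
connection extends to $M\otimes O$.

Let $H\subset M\otimes O$ be a horizontal submodule. Then $F^n(H)$ is
the image of a horizontal map, so it is horizontal. It does not depend
on $\sigma$. Indeed, for another lift $\sigma'$ the Taylor isomorphism
$\sigma'^*(M\otimes O)\to\sigma^*(M\otimes O)$ is compatible with $F$
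and carries $\sigma'^*H$ onto $\sigma^*H$.

The modules in \eqref{constr} are therefore horizontal and independent
of $\sigma$. By induction the same holds for $L(M\otimes O)$ and its
filtration, and hence for the lattice $N$ of Theorem \ref{main} and its
filtration. The connection on $N$ is topologically quasi-nilpotent,
since $p^{c(\nu)}M\subset N\subset M$.

Thus $N$ is a completely slope divisible $F$-crystal on $\Spec R$. Any
two smooth lifts of an affine open set are isomorphic, and our
construction does not depend on $\sigma$. Hence the gluing isomorphisms
of $M$ preserve $N$ and its filtration.
\end{proof}

\section{Constancy and purity results}

We first obtain analogues in arbitrary weight of results in
\cite[Section 3]{OZ}.

\begin{corollary}\label{const}
Let $R$ be a strictly henselian normal local domain, and let $M$ be a
$\sigma$-module over $A$ with constant Newton polygon $\nu$. There are a
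$\sigma$-module $M_0$ over $\Lambda=W(\FF_{q^s})$ and an isogeny
$$M_0\otimes_\Lambda W(R^{\perf})\longrightarrow M\otimes_AW(R^{\perf})$$
whose cokernel is killed by $p^{c(\nu)}$. If $\nu$ has only one slope,
the same holds over $A$.
\end{corollary}

\begin{proof}
Let $N$ be as in Theorem \ref{main}. By Lemma \ref{inv} each
$N_i/N_{i-1}$ is obtained by base change from its $\Phi_i$-invariants,
and these are stable under $F$. Over $W(R^{\perf})$ the filtration
splits by Lemma \ref{split}.
\end{proof}

\begin{corollary}
Let $R$ be as in Corollary \ref{const}, and let $k$ be an algebraic
closure of its residue field. Let $M$ and $M'$ be $\sigma$-modules of
rank at most $h$ with the single slope $\lambda$ at every point. Put
$c=\fl{(h-1)\lambda}$. If $\psi:M\otimes W(k)\to M'\otimes W(k)$ is a
morphism, then $p^{2c}\psi$ lifts to a morphism $M\to M'$.
\end{corollary}

\begin{proof}
Let $N=M_0\otimes A$ and $N'=M'_0\otimes A$ be the two lattices given by
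Corollary \ref{const}. The map $p^c\psi$ sends $N\otimes W(k)$ into
$N'\otimes W(k)$ and commutes with $\Phi_1$. So it comes from a morphism
$M_0\to M'_0$. Compose the resulting map $N\to N'\subset M'$ with
$p^c:M\to N$.
\end{proof}

A $p$-divisible group need not extend across a closed point of a smooth
surface, by an example of Raynaud, Ogus and Gabber, see \cite{JO}.
Completely slope divisible crystals behave better.

\begin{theorem}\label{purity}
Let $S$ be a smooth variety over a perfect field, and let $U\subset S$
be open with complement of codimension at least two. A completely slope
divisible $F$-crystal $N$ on $U$ extends uniquely to one on $S$.
Consequently every $F$-crystal on $U$ with constant Newton polygon $\nu$
extends to $S$ after an isogeny with cokernel killed by $p^{c(\nu)}$.
\end{theorem}

\begin{proof}
Suppose first that $S=\Spec R$, with a lift $(A,\sigma)$ as above. By
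normality and d\'evissage, the sections over $U$ of the structure
sheaves of $A/p^n$ and $B/p^n$ are $A/p^n$ and $B/p^n$. So restriction
to $U$ is fully faithful on finite projective modules. This proves
uniqueness, and reduces existence to the affine case.

Over $U^{\perf}$ the module $N$ is a direct sum of unit modules, by
Lemma \ref{split}. Modulo $p^n$, each summand is obtained by extension
of scalars from its invariants, which form a finite locally constant
\'etale sheaf. This sheaf extends to $S$ by Zariski--Nagata purity.
Hence the pull-back of $N/p^n$ to $U^{\perf}$ extends to a finite
projective $B/p^n$-module $P_n$.

As $R$ is regular, $A/p^n\to B/p^n$ is faithfully flat. Flat base change
gives
$$\Gamma(U,N/p^n)\otimes B/p^n=P_n.$$
So $\Gamma(U,N/p^n)$ is finite projective over $A/p^n$. The same
argument shows that the $\Gamma(U,N_i/p^n)$ are direct summands. By full
faithfulness these modules are compatible in $n$, and in the limit they
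extend $N$ with its filtration.

Full faithfulness also extends the connection, the map $F$, the divided
powers of $F$ occurring in Definition \ref{csd}, and the inverses of the
linearized $\Phi_i$ on the graded pieces. Integrability and
quasi-nilpotence can be checked on $U$. The last assertion follows from
Theorem \ref{crystals}.
\end{proof}

Isogenies extend too. Hence an $F$-crystal on $S$ whose Newton polygon
is constant on $U$ has constant Newton polygon on $S$. This recovers the
purity theorem of \cite{JO} over a smooth base, by the route taken in
\cite{Z} for $p$-divisible groups.

\section{Examples}

\begin{example}
If $\nu$ has only one slope $\lambda$, the exponent
$c(\nu)=\fl{(h-1)\lambda}$ cannot be lowered.
\end{example}

Take the $\sigma$-module $M$ over $\ZZ_p$ with basis $e_1,\dots,e_h$,
where $Fe_j=e_{j+1}$ for $j<h$ and $Fe_h=p^{h\lambda}e_1$. Suppose that
$p^cM\subset N\subset M$ and that $N$ is divisible by $\lambda$. Then
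$p^ce_h=F^{h-1}(p^ce_1)$ lies in $p^{\fl{(h-1)\lambda}}M$, so
$c\ge\fl{(h-1)\lambda}$.

\begin{example}\label{counter}
Let $q=p$. There is an $F$-crystal of rank $4$ on
$\mathbb{A}^2_{\FF_p}$ whose Newton slopes are at least $7/3$ at every
point, and which is not isogenous, on any neighbourhood of the origin,
to an $F$-crystal divisible by $7/3$.
\end{example}

Thus \cite[2.6.1]{K} does not extend to surfaces. The idea comes from
the example of Raynaud, Ogus and Gabber, in which the limit of a lattice
at the origin depends on the direction of approach. Here we arrange
that this happens for \emph{every} divisible lattice at the generic
point.

\medskip\noindent
{\bf The Frobenius.} Let $u,v$ be indeterminates with $\sigma u=u^p$ and
$\sigma v=v^p$. Let $a_0,b_0,a_1,b_1$ be the standard basis of
$\ZZ[1/p][u,v]^4$. We introduce a second basis
$$e_0=a_0,\qquad f_0=b_0+p^{-1}ua_1,\qquad
e_1=a_1,\qquad f_1=b_1+u^pa_0.$$
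Put $t=u^{p^2}-u$ and $w=e_1+v^pf_1$. Define a $\sigma$-linear map $F$ by
\begin{equation}\label{Fdef}
Fe_0=e_1,\quad Ff_0=f_1,\quad
Fe_1=pe_0-tv^{p^2}w,\quad Ff_1=pf_0+tw.
\end{equation}
Let $D$ be its matrix in the standard basis. Then $\det D=p^2$.

Let $\Pi$ be the matrix given by $a_0\mapsto a_1\mapsto pa_0$ and
$b_0\mapsto b_1\mapsto pb_0$. For $u=0$ the two bases coincide and
$t=0$, so $D=\Pi$. For $v=0$ the operator $\Pi\sigma$ satisfies
\eqref{Fdef}, because
$$\Pi\sigma f_0=b_1+u^pa_0=f_1,\qquad
\Pi\sigma f_1=pb_0+u^{p^2}a_1=pf_0+te_1.$$
So again $D=\Pi$. Hence $D-\Pi$ is divisible by $uv$.

Choose $d\ge2$ larger than the degrees of the entries of $D$, and
substitute
$$u=x^d/y,\qquad v=y^d/x.$$
For $1\le i,j\le d$ the monomial $u^iv^j=x^{di-j}y^{dj-i}$ has
non-negative exponents. So $D$ has entries in $\ZZ[1/p][x,y]$. Let $A$
be the $p$-adic completion of $\ZZ[x,y]$, with $\sigma x=x^p$ and
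$\sigma y=y^p$. We obtain an operator $F$ on $E=A[1/p]^4$ with bijective
linearization.

\medskip\noindent
{\bf Two lattices.} In $E\otimes O$ consider
\begin{equation}\label{lattices}
N=\langle e_0,\,f_0,\,e_1,\,f_1\rangle,\qquad
N'=\langle e_0+vf_0,\,pf_0,\,e_1,\,f_1\rangle.
\end{equation}
From \eqref{Fdef} we find $F(e_0+vf_0)=w$ and
$$Fw=p(e_0+v^{p^2}f_0),\qquad
p^{-1}F^3w\equiv t(v^{p^4}-v^{p^2})\,w \pmod{pN}.$$
Together with \eqref{Fdef}, the formulas for $F(e_0+vf_0)$ and $Fw$ give
$$pN\subset F(N)\subset N'\subset N,\qquad F^2(N')\subset pN.$$
Therefore $N$ and $N'$ are both divisible by $1/3$.

The element $t(v^{p^4}-v^{p^2})$ is a unit of $O$, so $1/3$ occurs as a
slope at the generic point. Its multiplicity must be $3$. As
$\det D=p^2$, the generic slopes are $1/3,1/3,1/3,1$.

Let $D_n=D\,\sigma(D)\cdots\sigma^{n-1}(D)$ be the matrix of $F^n$. We
have $p^nN\subset F^n(N)\subset p^{\fl{n/3}}N$ and
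$pN\subset O^4\subset p^{-1}N$. With \eqref{sat} this gives
\begin{equation}\label{Dn}
D_n\in p^{\fl{n/3}-2}{\rm M}_4(A),\qquad D_n^{-1}\in p^{-n-2}{\rm M}_4(A).
\end{equation}
In particular the slopes of $F$ are at least $1/3$ at every point of the
plane.

\medskip\noindent
{\bf The crystal.} A connection on $E$ with matrix $\Gamma$ makes $F$
horizontal if and only if
$$\Gamma=D\,\sigma^*(\Gamma)\,D^{-1}-dD\cdot D^{-1}.$$
On forms of positive degree, $(\sigma^n)^*$ is divisible by $p^n$. By
\eqref{Dn} the series
$$\Gamma=-\sum_{n\ge0}D_n\,(\sigma^n)^*(dD\cdot D^{-1})\,D_n^{-1}$$
converges, and it solves the equation. Its curvature $\Theta$ satisfies
$\Theta=D_n(\sigma^n)^*(\Theta)D_n^{-1}$ for all $n$, so $\Theta=0$.

Choose $n$ such that $(\sigma^n)^*\Gamma$ is divisible by $p$. The module
$M=A^4$, with connection matrix $(\sigma^n)^*\Gamma$ and Frobenius
matrix $p^2\sigma^n(D)$, is an $F$-crystal on $\mathbb{A}^2$. The matrix
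$D_n$ identifies $M[1/p]$ with $(E,p^2F)$. So the slopes of $M$ are
everywhere at least $7/3$.

Let $R_0$ be the perfection of the local ring at the origin. Suppose
that near the origin $M$ is isogenous to an $F$-crystal divisible by
$7/3$. This crystal gives a lattice in $E\otimes W(R_0)$ on which $F$ is
divisible by $1/3$. It remains to exclude such a lattice.

\medskip\noindent
{\bf Claim.} {\it No lattice $P\subset E\otimes W(R_0)$ is divisible by
$1/3$.}

\medskip

Let $C$ be an algebraic closure of $\FF_p(x,y)$. We first list the
lattices in $E\otimes W(C)$ which are divisible by $1/3$. Such a lattice
is stable under $p^{-1}F^3$. By Fitting's lemma it is the direct sum of
its parts of slope $1/3$ and slope $1$. Write $N\otimes W(C)=X\oplus Y$
accordingly.

The quotient $X/FX$ has length one, and $F$ is topologically nilpotent
on $X$. So an $F$-stable sublattice of $X$ which is not contained in
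$FX$ equals $X$. It follows that the $F$-stable lattices in $X[1/p]$ are
the $F^iX$. Every divisible lattice therefore has the form
$$F^iX\oplus p^jY,\qquad (i,j)\in\ZZ^2,$$
and its length relative to $N\otimes W(C)$ is $i+j$.

Applying $p$ adds $(3,1)$ to $(i,j)$, and applying $F$ adds $(1,1)$.
These two vectors generate the subgroup where $i+j$ is even. Since
$N/N'$ has length one, every divisible lattice can be moved to
$N\otimes W(C)$ or to $N'\otimes W(C)$ by integral powers of $p$ and $F$.

As $R_0$ is perfect, $p$ and $F$ also permute the lattices in
$E\otimes W(R_0)$. So we may assume that $P\otimes W(C)$ equals
$N\otimes W(C)$ or $N'\otimes W(C)$.

Consider the three arcs $(x,y)=(\tau,\tau)$, $(\tau,\tau^d)$ and
$(\tau^d,\tau)$. Setting $\tau=0$ gives three maximal ideals of
$\FF_p[x,y,u,v]\subset C$. At each of them $x=y=0$, and respectively
$$(u,v)=(0,0),\qquad(1,0),\qquad(0,1).$$
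Let $V$ be a valuation ring of $C$ dominating the local ring at one of
these ideals. Then $V$ dominates $R_0$. The elements $u$ and $v$ of
$W(C)$ are Teichm\"uller representatives, so they lie in $W(V)$. Thus
the formulas \eqref{lattices} define lattices over $W(V)$.

By \eqref{sat}, the relevant one of these two lattices equals
$P\otimes W(V)$. At the closed point of $V$ it therefore specializes to
the base change of the fibre of $P$ at the origin. Hence the relevant
formula in \eqref{lattices} gives the same lattice in $\mathbb{Q}_p^4$
for all three values of $(u,v)$.

This is false in both cases. The lattice $N$ contains $b_0+p^{-1}a_1$ at
$(1,0)$ but not at $(0,0)$. The lattice $N'$ contains $a_0+b_0$ at
$(0,1)$ but not at $(0,0)$. The claim and the example are proved.
\hfill$\square$

\end{document}
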